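\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pdim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\im}{{\mathfrak m}}
\newcommand{\ia}{{\mathfrak a}}
\newcommand{\iq}{{\mathfrak q}}
\newcommand{\RG}{{\mathbf R}\Gamma_{\im}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Perfect modules and Buchsbaum modules]
{On Yoshida's conjecture for tensor products of perfect and Buchsbaum modules}
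\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshida conjectured a formula for the lengths of the local cohomology modules of
$M\otimes_R N$, where $M$ is a perfect module and $N$ is a maximal Buchsbaum module.
We show that the conjecture holds over a Cohen-Macaulay local ring if and only if the
ring is regular or has dimension at most three. Over any local ring, we determine the
maximal generalized Cohen-Macaulay modules $N$ for which the formula is valid for all
perfect modules of a given grade. This yields a converse to Yoshida's theorem on
surjective Buchsbaum modules. We also give explicit examples over a quadric, in one of
which $M\otimes_R N$ is not Buchsbaum.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\im,k)$ be a Noetherian local ring of dimension $d$. For a finitely generated
module $N$, write $h^i(N)$ for the length of $H^i_\im(N)$ and $\beta_j(N)$ for its
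$j$-th Betti number, and call $N$ \emph{maximal} if $\dim N=d$. The numbers
$h^i(M\otimes_RN)$ are usually hard to relate to invariants of the two factors, even for
$i=0$ (see \cite{Va}). Yoshida found in \cite{Yo} a situation where an exact formula
exists. If $M$ is perfect, $N$ is a maximal \emph{surjective} Buchsbaum module and
$\pd M\leq\depth N$, then
\begin{equation}\tag{Y}\label{Y}
h^i(M\otimes_RN)=\sum_{j=0}^{\pd M}\beta_j(M)\,h^{i+j}(N)
\qquad\text{for }0\leq i<\dim M .
\end{equation}
Here surjective Buchsbaum means that the maps $\Ext^i_R(k,N)\to H^i_\im(N)$ are onto for
$i<\dim N$. This condition implies that $N$ is Buchsbaum, and is equivalent to it when
$R$ is regular.

Yoshida conjectured that \eqref{Y} holds whenever $M$ is perfect, $N$ is a maximal
Buchsbaum module and $\pd M\leq\depth N$. For $M=R/(x_1,\ldots,x_p)$, with
$x_1,\ldots,x_p$ a regular sequence, this is a classical property of Buchsbaum modules.
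The problem was taken up again by Asgharzadeh, who treats special cases in \cite{As}. We
settle it for every Cohen-Macaulay ring.

\begin{thm}\label{A}
Let $R$ be a Cohen-Macaulay local ring. Yoshida's conjecture holds over $R$ if and only
if $R$ is regular or $\dim R\leq 3$.
\end{thm}

The counterexamples can be small. Over the four-dimensional normal domain
$k[[u,v,w,z,s]]/(uz-vw)$ we write down $M$ and $N$ with $h^1(M\otimes_RN)=4$, where
\eqref{Y} predicts $6$. Yoshida also proved that $M\otimes_RN$ is Buchsbaum under the
hypotheses of his theorem. After adding one variable to this ring, we show that this
conclusion does not extend to Buchsbaum modules $N$ either.

One would then like to know which modules $N$ do satisfy the formula. The answer depends
on the complex $C(N):=\tau_{<d}\RG(N)$, whose cohomology modules are the $H^i_\im(N)$ for
$i<d$. Recall that a maximal module $N$ is generalized Cohen-Macaulay if these modules
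have finite length.

\begin{thm}\label{B}
Let $R$ be a Noetherian local ring of dimension $d$ and $N$ a maximal generalized
Cohen-Macaulay module. Let $p$ be an integer with $1\leq p\leq\depth R$ and $p<d$. The
following are equivalent.

\smallskip
{\rm (i)} Formula \eqref{Y} holds for every perfect module $M$ of grade $p$.

\smallskip
{\rm (ii)} Every truncation of $C(N)$ to $p$ consecutive cohomological degrees is
isomorphic, in the derived category of $R$, to a direct sum of shifts of $k$.
\end{thm}

No relation between $p$ and $\depth N$ is assumed. The implication (ii)$\Rightarrow$(i)
contains Yoshida's formula for surjective Buchsbaum modules. The other implication shows
that these are, in positive depth, the only modules for which the formula is always true.

\begin{thm}\label{C}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\geq2$ and $N$ a maximal
generalized Cohen-Macaulay module of positive depth. The following are equivalent.

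\smallskip
{\rm (i)} $N$ is surjective Buchsbaum.

\smallskip
{\rm (ii)} Formula \eqref{Y} holds for every perfect module $M$.

\smallskip
{\rm (iii)} $h^0(M\otimes_RN)=\sum_{j<d}\beta_j(M)h^j(N)$ for every perfect module $M$ of
dimension one.

\smallskip
\noindent If $2\depth N\geq d$, it suffices in {\rm (ii)} to consider modules with
$\pd M\leq\depth N$.
\end{thm}

The proofs have two ingredients. The first is the computation of the local cohomology of
a module from a complex which is not a resolution, but whose higher homology has small
support. This method is due to Gruson, Lazarsfeld and Peskine \cite{GLP}. We apply it to
the complex $F\otimes_RN$, for $F$ a free resolution of $M$, as Chardin does in
\cite[\S3 and \S5]{Ch}. It reduces \eqref{Y} to the degeneration of a spectral sequence.

The second ingredient shows that perfect modules are plentiful enough to detect the
differentials of this spectral sequence. Modulo an $\im$-primary ideal, any minimal free
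complex of length $p\leq \depth R$ is a direct summand of the resolution of a perfect
module of grade $p$ (Theorem \ref{approx}). The device of turning a complex into a module
by attaching Koszul complexes is borrowed from Roberts and Srinivas \cite{RS} and from
Foxby and Halvorsen \cite{FH}. What we add is that a prescribed summand can be preserved
along the way.

\medskip
Here is the plan of the paper.

\medskip
\S 1. Local cohomology of a tensor product

\S 2. Perfect modules with a prescribed summand

\S 3. The range of validity of the formula

\S 4. Two examples over a quadric

\section{Local cohomology of a tensor product}

In this section $(R,\im,k)$ is a Noetherian local ring of dimension $d$ and $D(R)$ is its
derived category. Lower indices are homological, so that $G_j=G^{-j}$. The symbols
$\tau_{\leq q}$ and $\tau_{>q}$ denote the canonical truncations for the cohomological
degree. A \emph{free complex} is a bounded complex of finitely generated free modules. It
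is \emph{minimal} if its differentials have entries in $\im$. We write $K$ for the Koszul
complex on a minimal generating set of $\im$, and $\varepsilon:K\to k$ for its
augmentation.

A finitely generated module $M\neq0$ is \emph{perfect of grade $p$} if
$\pd M=\grade M=p$. We will use the following classical results.

\smallskip
(a) The acyclicity lemma \cite{PS}. Let $0\to X_p\to\cdots\to X_0$ be a complex of
finitely generated modules with $\depth X_j\geq j$ for all $j$. If $H_j(X)$ has finite
length for all $j>0$, then $H_j(X)=0$ for all $j>0$.

\smallskip
(b) A perfect module of grade $p$ has dimension $d-p$. The inequality $\leq$ is
elementary, and the other one follows from the intersection theorem \cite{PS,Ro}.

\smallskip
(c) If $N$ is maximal and generalized Cohen-Macaulay, then
$\depth N_\iq=d-\dim R/\iq$ for every prime $\iq\neq\im$ in $\Supp N$
\cite[Appendix]{SV}.

\smallskip
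(d) The criterion of St\"uckrad and Vogel \cite[Chapter I, \S2]{SV}. A finitely generated
module $N$ of positive dimension is Buchsbaum if and only if the canonical maps
$H^i(\Hom_R(K,N))\to H^i_\im(N)$ are onto for $i<\dim N$. In that case $H^i_\im(N)$ is a
finite dimensional $k$-vector space for $i<\dim N$.

\begin{lemma}\label{nonacyclic}
Let $N$ be a maximal generalized Cohen-Macaulay module, $M$ a perfect module of grade $p$
and $F$ its minimal free resolution. Then
$$
H^i_\im(M\otimes_RN)\simeq H^i(F\otimes_RC(N))\qquad\text{for }0\leq i<d-p .
$$
\end{lemma}

\begin{proof}
We first check that $\Tor_j^R(M,N)$ has finite length for $j>0$. If not, the support of
$\bigoplus_{j>0}\Tor_j^R(M,N)$ has a minimal prime $\iq\neq\im$. This prime lies in the
supports of $M$ and $N$, so $\depth N_\iq\geq d-\dim M=p$ by (b) and (c). Then (a),
applied to $(F\otimes_RN)_\iq$, gives a contradiction.

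Hence there is an exact triangle $T\to F\otimes_RN\to M\otimes_RN\to T[1]$ in which the
cohomology of $T$ has finite length and lies in negative degrees. Since $\RG(T)\simeq T$,
we obtain
$$
H^i_\im(M\otimes_RN)\simeq H^i(\RG(F\otimes_RN))\simeq H^i(F\otimes_R\RG(N))
\qquad\text{for }i\geq0 .
$$
The cone of $C(N)\to\RG(N)$ is $H^d_\im(N)[-d]$. Its tensor product with $F$ is
concentrated in degrees at least $d-p$, so $\RG(N)$ may be replaced by $C(N)$ when
$i<d-p$.
\end{proof}

Let $G$ be a free complex and $C$ a bounded complex with cohomology of finite length.
Filtering $G$ by its subcomplexes $G_{\leq j}$ gives a spectral sequence
\begin{equation}\label{ss}
E_1^{-j,q}=G_j\otimes_RH^q(C)\ \Rightarrow\ H^{q-j}(G\otimes_RC),
\qquad d_r:E_r^{-j,q}\lra E_r^{-j+r,\,q-r+1}.
\end{equation}
It is functorial in $C$, and a quasi-isomorphism induces an isomorphism of spectral
sequences. Writing $\ell$ for length, set
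$$
\delta_i(G,C):=\sum_j\rank(G_j)\,\ell(H^{i+j}(C))-\ell(H^i(G\otimes_RC)).
$$
This number is the sum of the lengths of the images of all the differentials of
\eqref{ss} whose source or target has total degree $i$. So $\delta_i(G,C)\geq0$, with
equality exactly when all these differentials vanish. Also, $\delta_i$ is additive on
direct sums in $G$. In the situation of Lemma \ref{nonacyclic},
\begin{equation}\label{reform}
\text{\eqref{Y} holds}\quad\Longleftrightarrow\quad
\delta_i(F,C(N))=0\ \text{ for }0\leq i<d-p .
\end{equation}

\begin{ddef}
Let $C$ be a bounded complex with cohomology of finite length. We say that $C$ is
\emph{split} if it is isomorphic in $D(R)$ to a direct sum of shifts of $k$. For $p\geq1$,
we say that $C$ is \emph{$p$-split} if $\tau_{>q-p}\tau_{\leq q}C$ is split for every
integer $q$.
\end{ddef}

Both properties pass to truncations. A split complex is $p$-split for every $p$, and a
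complex is $1$-split if and only if its cohomology is killed by $\im$. Condition (ii) of
Theorem \ref{B} says that $C(N)$ is $p$-split.

\begin{pro}\label{suff}
If $C$ is $p$-split and $G$ is a minimal free complex concentrated in homological degrees
$0,\ldots,p$, then $\delta_i(G,C)=0$ for all $i$.
\end{pro}

\begin{proof}
We prove that $d_r=0$ by induction on $r\geq1$, for all $p$-split complexes at once. For
$r>p$, the source or the target of $d_r$ is zero. Let $r\leq p$. By induction $E_r=E_1$
for every $p$-split complex.

Fix $q$ and put $W:=\tau_{>q-p}\tau_{\leq q}C$. The morphisms of $p$-split complexes
$$
C\longleftarrow\tau_{\leq q}C\lra W
$$
are isomorphisms on cohomology in degrees $q$ and $q-r+1$. They therefore identify the
maps $d_r$ leaving row $q$ in the three spectral sequences. For $W$ these maps vanish,
because $W$ is split and $G\otimes_Rk$ has zero differential.
\end{proof}

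\begin{pro}\label{nec}
Let $1\leq p<d$, and let $C$ be a bounded complex whose cohomology has finite length and
lies in degrees $0,\ldots,d-1$. Assume that $\delta_i(G,C)=0$ for $0\leq i<d-p$ and for
every minimal free complex $G$ concentrated in homological degrees $0,\ldots,p$. Then $C$
is $p$-split.
\end{pro}

\begin{proof}
Put $W_q:=\tau_{>q-p}\tau_{\leq q}C$. This complex is zero for $q<0$ and is a truncation
of $W_{d-1}$ for $q\geq d$. It remains to prove, by induction on $q$, that $W_q$ is split
for $0\leq q<d$.

Set $j:=\min\{p,q+1\}$. Then $j\geq1$ and $W_q=\tau_{>q-j}\tau_{\leq q}C$. Let $P$ be the
minimal free resolution of $k$ and let $G:=\Hom_R(P_{\leq j},R)[j]$. This is a minimal
free complex in homological degrees $0,\ldots,j$, with $G_j=R$.

Consider the term $E_1^{-j,q}=H^q(C)$ of \eqref{ss}. If $q\geq p$, its total degree is
$q-p$, which lies between $0$ and $d-p-1$. If $q<p$, its total degree is $-1$, and the
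differentials leaving it arrive in total degree $0<d-p$. In both cases the hypothesis
shows that all differentials leaving it are zero. Hence the edge map
$$
H^q(\Hom_R(P_{\leq j},C))\lra H^q(C),
$$
given by restriction to $P_0=R$, is onto.

Thus for each $c\in H^q(C)$ there is a morphism $P_{\leq j}[-q]\to C$ sending the class
of $1$ to $c$. The cohomology of its source lies in degrees $q$ and $q-j$, and is $k$ in
degree $q$. Applying $\tau_{>q-j}\tau_{\leq q}$, we get a morphism $k[-q]\to W_q$ sending
$1$ to $c$. In particular $H^q(C)$ is a $k$-vector space. Letting $c$ run through a basis,
we obtain a morphism $H^q(C)[-q]\to W_q$ inducing the identity on $H^q$. It follows that
$$
W_q\simeq\tau_{<q}W_q\oplus H^q(C)[-q].
$$
The first summand is a truncation of $W_{q-1}$, so it is split by induction.
\end{proof}

We end this section by restating the two Buchsbaum conditions in terms of $C(N)$. The use
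of this complex to study Buchsbaum modules goes back to Schenzel \cite{Sc}.

\begin{lemma}\label{buchs}
Let $d>0$ and let $N$ be a maximal generalized Cohen-Macaulay module.

\smallskip
{\rm (i)} $N$ is surjective Buchsbaum if and only if $C(N)$ is split.

\smallskip
{\rm (ii)} $N$ is Buchsbaum if and only if, for all $i<d$ and all $c\in H^i(C(N))$, there
is a morphism $K[-i]\to C(N)$ in $D(R)$ sending the class of $1$ to $c$.

\smallskip
{\rm (iii)} If $R$ is regular and $N$ is Buchsbaum, then $C(N)$ is split.
\end{lemma}

\begin{proof}
Let $X$ be $k$ or $K$. Its cohomology has finite length and lies in degrees at most $0$.
So for $i<d$ we have
$$
\Hom_{D(R)}(X[-i],N)\simeq\Hom_{D(R)}(X[-i],\RG(N))\simeq\Hom_{D(R)}(X[-i],C(N)).
$$
Under these isomorphisms the canonical map to $H^i_\im(N)$ is evaluation at the class of
$1$. For $X=K$, this and (d) prove (ii).

If the evaluation maps are onto for $X=k$, each $H^i(C(N))$ is a vector space, and lifting
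bases gives an isomorphism from a direct sum of shifts of $k$ to $C(N)$. The converse is
clear, which proves (i). Finally (iii) follows, since $K\simeq k$ when $R$ is regular.
\end{proof}

\begin{remark}
It matters that splitting is required in $D(R)$. If $R$ is a quotient of a regular local
ring $S$ and $N$ is Buchsbaum, the same argument shows that $C(N)$ splits in $D(S)$. The
counterexamples below come from complexes that split over $S$ but not over $R$.
\end{remark}

\section{Perfect modules with a prescribed summand}

We keep the notation of section 1. For an $\im$-primary ideal $\ia$, a bar denotes
reduction modulo $\ia$.

\begin{thm}\label{approx}
Let $1\leq p\leq\depth R$ and let $\ia$ be an $\im$-primary ideal. Let $G\neq0$ be a
minimal free complex concentrated in homological degrees $0,\ldots,p$. There is a perfect
module of grade $p$, with minimal free resolution $F$, such that $\overline G$ is
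isomorphic to a direct summand of the complex $\overline F$.
\end{thm}

\begin{proof}
All degrees in this proof are homological. Choose a regular sequence $x=x_1,\ldots,x_p$
in $\ia$, and let $K(x^n)$ be the Koszul complex on $x_1^n,\ldots,x_p^n$. Call a free
complex $P$ \emph{admissible} if its homology is killed by a power of $(x)$ and there are
chain maps
$$
\overline G\xrightarrow{\ \iota\ }\overline P\xrightarrow{\ \rho\ }\overline G
$$
whose composite is an isomorphism.

\smallskip
\emph{Step 1: admissibility passes to minimal complexes.} Write an admissible complex as
$P=P'\oplus Z$, with $P'$ minimal and $Z$ contractible. The composite
$\overline G\to\overline{P'}\to\overline G$ differs from $\rho\iota$ by a map that factors
through $\overline Z$, hence by a null-homotopic map. As $G$ is minimal, such a map is
zero modulo $\im$. By Nakayama's lemma the new composite is again an isomorphism. So $P'$
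is admissible.

\smallskip
\emph{Step 2: there is an admissible complex in degrees $-p,\ldots,p$.} Take
$P:=G\otimes_R\Hom_R(K(x),R)$. Its homology is killed by $(x)$. The differential of $K(x)$
vanishes modulo $\ia$, so $\overline P$ is a direct sum of shifts of $\overline G$, one of
which is $\overline G$ itself.

\smallskip
\emph{Step 3: if $P$ is admissible and lies in degrees $a,\ldots,p$ with $a<0$, there is a
minimal admissible complex in degrees $a+1,\ldots,p$.} Consider the usual chain maps
$$
\kappa_n:K(x^{n+1})\lra K(x^n),\qquad e_J\longmapsto\Big(\prod_{l\in J}x_l\Big)e_J .
$$
They are the identity in degree $0$, and they are zero modulo $\ia$ in positive degrees.
The direct limit of the complexes $\Hom_R(K(x^n),P)$ is the \v Cech complex of $P$ with
respect to $x$. Since each $P_{x_l}$ is exact, evaluation at $1$ is a quasi-isomorphism
from this limit to $P$.

Consequently every class in $H_a(P)$ is the image of the class of $1$ under a chain map
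$K(x^n)[a]\to P$, for some $n$. After composing with $\kappa_n$, we may assume that this
map is zero modulo $\ia$ in all degrees other than $a$. Do this for a finite generating
set of $H_a(P)$ and take the direct sum. We obtain a chain map $g:L\to P$ with the
following properties:

\smallskip
\begin{itemize}
\item $L$ is a free complex in degrees $a,\ldots,a+p$, and its homology is killed by a
power of $(x)$;
\item $H_a(g)$ is onto;
\item $\overline g$ vanishes outside degree $a$.
\end{itemize}

\smallskip
Let $Q$ be the mapping cone of $g$, so that $Q_j=P_j\oplus L_{j-1}$. Since $a+p+1\leq p$,
it lies in degrees $a,\ldots,p$. Its homology is killed by a power of $(x)$, and
$H_a(Q)=0$. As $a<0$ we have $G_a=0$, and therefore $\rho\overline g=0$. So
$(\rho,0):\overline Q\to\overline G$ is a chain map. Its composite with
$(\iota,0):\overline G\to\overline Q$ is $\rho\iota$, which shows that $Q$ is admissible.

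Let $Q'$ be the minimal admissible summand of $Q$ given by Step 1. From $H_a(Q')=0$ and
Nakayama's lemma we get $Q'_a=0$. This completes Step 3.

\smallskip
Starting from Step 2 and applying Step 3 exactly $p$ times, we reach a minimal admissible
complex $F$ in degrees $0,\ldots,p$. Suppose that $\bigoplus_{j>0}H_j(F)\neq0$, and let
$\iq$ be a minimal prime of its support. Then $\iq$ contains $x$, so $\depth R_\iq\geq p$,
and this contradicts the acyclicity lemma. Hence $F$ is the minimal resolution of
$M:=H_0(F)$.

Since $G\neq0$, we have $F\neq0$ and so $M\neq0$. Finally $M$ is killed by a power of
$(x)$, which gives $p\leq\grade M\leq\pd M\leq p$.
\end{proof}

\begin{cor}\label{detect}
Let $p$ and $G$ be as in Theorem \ref{approx}, and let $C$ be a bounded complex with
cohomology of finite length. There is a perfect module of grade $p$, with minimal free
resolution $F$, such that
$$
\delta_i(F,C)\geq\delta_i(G,C)\qquad\text{for all }i .
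$$
\end{cor}

\begin{proof}
As $C\simeq\RG(C)$, we may assume that $C$ is a bounded complex of $\im$-torsion modules.
By descending induction on $q$, choose a finitely generated submodule $B^q\subseteq C^q$
as follows. It is generated by cycles representing generators of $H^q(C)$, together with
preimages of generators of $B^{q+1}\cap\partial C^q$. Then
$\partial B^q=B^{q+1}\cap\partial C^q$, so $B$ is a subcomplex and $B\to C$ is a
quasi-isomorphism. We may thus assume that the terms of $C$ are killed by an $\im$-primary
ideal $\ia$.

Apply Theorem \ref{approx} to $G$ and $\ia$, and write
$\overline F\simeq\overline G\oplus G'$, where $G'$ is a free complex over $R/\ia$. We have
$F\otimes_RC=\overline F\otimes_{R/\ia}C$, and likewise for $G$. Therefore
$$
\delta_i(F,C)=\delta_i(G,C)+\delta_i(G',C),
$$
where the last term is computed over the local ring $R/\ia$. It is nonnegative by the
spectral sequence \eqref{ss} over that ring.
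\end{proof}

\section{The range of validity of the formula}

We first characterize the modules $N$ that satisfy \eqref{Y}. We then construct Buchsbaum
modules that do not.

\begin{proof}[Proof of Theorem \ref{B}]
If $C(N)$ is $p$-split, then (i) follows from Proposition \ref{suff} and \eqref{reform}.

Conversely, assume (i). By \eqref{reform}, $\delta_i(F,C(N))=0$ for $0\leq i<d-p$ whenever
$F$ is the minimal resolution of a perfect module of grade $p$. By Corollary \ref{detect},
the same vanishing holds for every minimal free complex in homological degrees
$0,\ldots,p$. Proposition \ref{nec} now shows that $C(N)$ is $p$-split.
\end{proof}

Theorem \ref{B} leaves out only trivial cases: \eqref{Y} is clear when $M$ is free, and it
is empty when $\dim M=0$.

\begin{proof}[Proof of Theorem \ref{C}]
Lemma \ref{buchs} (i) and Theorem \ref{B} give (i)$\Rightarrow$(ii), and (iii) is a special
case of (ii). If (iii) holds, then $C(N)$ is $(d-1)$-split by Theorem \ref{B}. Its
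cohomology lies in degrees $1,\ldots,d-1$, so it is split. This is (i).

For the last assertion, let $t:=\depth N$ and assume $2t\geq d$. If $t=d$, then $C(N)=0$
and (i) holds. Otherwise, the validity of \eqref{Y} in grade $t$ shows that $C(N)$ is
$t$-split. Its cohomology lies in the $d-t\leq t$ consecutive degrees $t,\ldots,d-1$, so it
is split.
\end{proof}

The next lemma is a version of the usual construction of modules with prescribed local
cohomology by means of syzygies (compare \cite{EG} and \cite{Go}).

\begin{lemma}\label{realize}
Let $R$ be Cohen-Macaulay of dimension $d$. Let $C$ be a bounded complex whose cohomology
is nonzero, has finite length and lies in degrees $1,\ldots,d-1$. Let $L$ be a bounded
above complex of finitely generated free modules that is isomorphic to $C$ in $D(R)$. Then
$$
N:=\coker(L^{-1}\lra L^0)
$$
is a maximal generalized Cohen-Macaulay module, and $C(N)\simeq C$.
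\end{lemma}

\begin{proof}
In the exact sequence of complexes $0\to L^{>0}\to L\to L^{\leq0}\to0$, the last term is a
free resolution of $N$. Since $R$ is Cohen-Macaulay,
$$
\RG(L^{>0})\simeq L^{>0}\otimes_RH^d_\im(R)[-d]
$$
is concentrated in degrees greater than $d$. So the morphism $C\simeq\RG(L)\to\RG(N)$ is an
isomorphism on $H^i$ for $i<d$, and $C\simeq\tau_{<d}\RG(N)$.

For a prime $\iq\neq\im$ the complex $L_\iq$ is exact. Hence
$0\to N_\iq\to L^1_\iq\to L^2_\iq\to\cdots$ is a bounded exact sequence, and $N_\iq$ is free
of a rank that does not depend on $\iq$. If this rank were zero, $N$ would have finite
length. This is impossible, as $H^i_\im(N)\neq0$ for some $i>0$. Therefore $\dim N=d$.
\end{proof}

\begin{pro}\label{theta}
Let $R$ be Cohen-Macaulay of dimension $d$, and let $r\geq2$ and $t\geq1$ be integers with
$t+r\leq d$. Let $\theta:k\to k[r]$ be a morphism in $D(R)$ with $\theta\varepsilon=0$.
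Complete it to an exact triangle
$$
k[r-1]\lra D_\theta\lra k\xrightarrow{\ \theta\ }k[r].
$$
There is a maximal Buchsbaum module $N$ of depth $t$ with
$C(N)\simeq D_\theta[1-t-r]$. It satisfies $h^t(N)=h^{t+r-1}(N)=1$, and $h^i(N)=0$ for all
other $i<d$. If $\theta\neq0$, then $C(N)$ is not $r$-split.
\end{pro}

\begin{proof}
The complex $D_\theta$ has cohomology $k$ in degrees $0$ and $1-r$, and none elsewhere.
Lemma \ref{realize} provides a maximal module $N$ with $C(N)\simeq D_\theta[1-t-r]$, which
has the stated depth and local cohomology.

We check the criterion of Lemma \ref{buchs} (ii). The composite
$K[r-1]\to k[r-1]\to D_\theta$ sends the class of $1$ to a generator of
$H^{1-r}(D_\theta)$. Since $\theta\varepsilon=0$, the augmentation $\varepsilon$ lifts to a
morphism $K\to D_\theta$, which sends the class of $1$ to a generator of $H^0(D_\theta)$.
So $N$ is Buchsbaum.

The cohomology of $D_\theta$ lies in $r$ consecutive degrees. If $C(N)$ is $r$-split, then
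$D_\theta$ is split, so $D_\theta\to k$ has a section and $\theta=0$.
\end{proof}

\begin{lemma}\label{exists}
If $R$ is not regular, there is a nonzero $\theta\in\Ext^2_R(k,k)$ with
$\theta\varepsilon=0$.
\end{lemma}

\begin{proof}
Let $e$ be the embedding dimension of $R$. One has
$\dim_k\Ext^2_R(k,k)=\binom e2+\dim_kH_1(K)$, see \cite[\S2.3]{BH}. Moreover $H_1(K)\neq0$,
because $\im$ is not generated by a regular sequence. On the other hand
$\Hom_{D(R)}(K,k[2])=\Hom_R(K_2,k)$ has dimension $\binom e2$. So the linear map
$\theta\mapsto\theta\varepsilon$ is not injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $N$ be a maximal Buchsbaum module and $M$ a perfect module of grade $p\leq\depth N$.
We may assume that $1\leq p<d$. By Theorem \ref{B}, formula \eqref{Y} holds as soon as
$C(N)$ is $p$-split. This is the case if $R$ is regular, by Lemma \ref{buchs} (iii).

Suppose that $d\leq3$. The cohomology of $C(N)$ is killed by $\im$, so $C(N)$ is
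$1$-split. The only other case is $p=2$ and $d=3$. Then $\depth N\geq2$, so
$C(N)\simeq H^2_\im(N)[-2]$ is split.

Suppose now that $R$ is not regular and $d\geq4$. Apply Proposition \ref{theta}, with
$r=t=2$, to a class given by Lemma \ref{exists}. We obtain a maximal Buchsbaum module $N$
of depth $2$ such that $C(N)$ is not $2$-split. By Theorem \ref{B} there is a perfect
module $M$ with $\pd M=2=\depth N$ for which \eqref{Y} fails.
\end{proof}

\begin{remark}
(i) The argument for $d\leq3$ does not use that $R$ is Cohen-Macaulay.

(ii) One may drop the condition $\pd M\leq\depth N$ from the conjecture. The resulting
statement holds over a Cohen-Macaulay ring $R$ if and only if $R$ is regular or $d\leq2$.
Indeed, only $p=1$ has to be considered when $d\leq2$. When $d\geq3$ and $R$ is not
regular, take $r=2$ and $t=1$ in Proposition \ref{theta}.
\end{remark}

\section{Two examples over a quadric}

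The examples in this section do not depend on section 2. Let $k$ be any field, and let $S$
be either $k[[u,v,w,z,s]]$ or $k[[u,v,w,z,s,x]]$. Put $f:=uz-vw$ and $R:=S/(f)$. Then $R$
is a normal hypersurface of dimension $d=4$ or $d=5$. The matrices
$$
A:=\begin{pmatrix}s&u\\ v&s\end{pmatrix},\qquad
B:=\begin{pmatrix}0&w\\ z&0\end{pmatrix}
\qquad\text{satisfy}\qquad
AB-BA=\begin{pmatrix}f&0\\ 0&-f\end{pmatrix}
$$
over $S$. They commute over $R$, and so define a minimal free complex
$$
F:\quad 0\lra R^2
\xrightarrow{\left(\begin{smallmatrix}B\\ -A\end{smallmatrix}\right)}R^4
\xrightarrow{(A\ \ B)}R^2\lra0 .
$$
Set $M:=H_0(F)$.

The Koszul complex $K$ represents $k\otimes^{\mathbf L}_SR$. Its homology is $k$ in degrees
$0$ and $1$ and is zero elsewhere, which gives an exact triangle
\begin{equation}\label{chi}
k[1]\lra K\xrightarrow{\ \varepsilon\ }k\xrightarrow{\ \chi\ }k[2].
\end{equation}
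In particular $\chi\varepsilon=0$ and $D_\chi\simeq K$.

\begin{lemma}\label{M}
The $R$-module $M$ is perfect of grade $2$, with minimal resolution $F$. Its Betti numbers
over $S$ are $2,4,4,2$. The map $\chi_*:H_2(F\otimes_Rk)\to H_0(F\otimes_Rk)$ induced by
$\chi$ is bijective.
\end{lemma}

\begin{proof}
The complex $F$ is the Koszul complex of two commuting endomorphisms of $R^2$. It is
therefore exact at every prime that does not contain both $\det A=s^2-uv$ and
$\det B=-wz$. The ring $R/(wz,s^2-uv)$ is a finite extension of $R/(wz,s)$, so it has
dimension $d-2$. Hence the two determinants form a regular sequence. By the acyclicity
lemma $F$ is a resolution, and $M$ is perfect of grade $2$.

The formula for $AB-BA$ shows that $fS^2$ lies in the image of $(A\ \ B):S^4\to S^2$. So
this $2\times4$ matrix presents $M$ over $S$ as well. Since $M$ has codimension $3$ over
$S$, the maximal minors of the matrix generate an ideal of the largest possible grade,
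namely $3$. In this situation the Buchsbaum-Rim complex \cite{BR}
$$
0\lra S^2\lra S^4\lra S^4\lra S^2\lra0
$$
is the minimal resolution of $M$ over $S$.

Finally, tensoring \eqref{chi} with $F$ gives an exact sequence
$$
H_2(F\otimes_Rk)\xrightarrow{\ \chi_*\ }H_0(F\otimes_Rk)\lra H_1(F\otimes_RK)
\lra H_1(F\otimes_Rk)\lra0 .
$$
As $H_j(F\otimes_RK)\simeq\Tor^S_j(M,k)$, the four terms have lengths $2,2,4,4$. So
$\chi_*$ is bijective.
\end{proof}

\begin{example}\label{ex1}
Take $S=k[[u,v,w,z,s]]$, so that $d=4$ and $\dim M=2$. Let
$$
N:=\coker(K_4\lra K_3).
$$
This is the module of Lemma \ref{realize} for $L=K[-3]$, and hence the module of
Proposition \ref{theta} for $\theta=\chi$ and $t=2$. It is a maximal Buchsbaum module with
$\depth N=2=\pd M$ and $h^2(N)=h^3(N)=1$. By Lemma \ref{nonacyclic},
$$
H^1_\im(M\otimes_RN)\simeq H_2(F\otimes_RK)\simeq\Tor_2^S(M,k).
$$
Therefore
$$
h^1(M\otimes_RN)=4,\qquad\text{whereas}\qquad
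\sum_{j=0}^2\beta_j(M)h^{1+j}(N)=0+4+2=6 .
$$
\end{example}

\begin{example}\label{ex2}
Take $S=k[[u,v,w,z,s,x]]$, so that $d=5$ and $\dim M=3$. We construct a maximal Buchsbaum
module $N$ of depth $2$ such that $M\otimes_RN$ is not Buchsbaum.

The module $E:=R/(u,v,w,z,s,x^2)$ has length two and fits in an exact triangle
$$
k\xrightarrow{\ \iota\ }E\lra k\xrightarrow{\ \xi\ }k[1],\qquad\iota(1)=x .
$$
Put $\theta:=\chi[1]\circ\xi\in\Ext^3_R(k,k)$. By adjunction
$\Hom_{D(R)}(K,k[j])\simeq\Ext^j_S(k,k)$, and composition with $\varepsilon$ corresponds to
restriction of scalars from $R$ to $S$. Since $\chi$ restricts to zero, so does $\theta$.
Thus $\theta\varepsilon=0$. Proposition \ref{theta}, with $r=3$ and $t=2$, gives a maximal
Buchsbaum module $N$ of depth $2$ with $C(N)\simeq D_\theta[-4]$. By Lemma
\ref{nonacyclic},
$$
H^2_\im(M\otimes_RN)\simeq H_2(F\otimes_RD_\theta).
$$

Let $\sigma:k[2]\to D_\theta$ be the first morphism in the triangle defining $D_\theta$.
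The equality $\theta=\chi[1]\circ\xi$ extends to a morphism of triangles, so there is
$\gamma:E\to D_\theta$ with $\gamma\iota=\sigma\chi$. The complex $F\otimes_RE$ has zero
differential. For a basis element $b$ of $F_2$, we may therefore view $b\otimes1$ as a
class in $H_2(F\otimes_RE)$. If $\bar b$ is the class of $b$ in $H_2(F\otimes_Rk)$, then
$$
x\cdot\gamma_*(b\otimes1)=\gamma_*\iota_*(\bar b)=\sigma_*\chi_*(\bar b).
$$
Now $\chi_*(\bar b)\neq0$ by Lemma \ref{M}. The map
$\sigma_*:H_0(F\otimes_Rk)\to H_2(F\otimes_RD_\theta)$ is injective, because
$H_3(F\otimes_Rk)=0$. It follows that $x$ does not kill $H^2_\im(M\otimes_RN)$. As
$M\otimes_RN$ has dimension $3$, it is not Buchsbaum.

Here the cohomology of $C(N)$ is $k$ in degrees $2$ and $4$ and zero elsewhere, so $C(N)$
is $2$-split. By Theorem \ref{B}, formula \eqref{Y} does hold for this pair of modules.
\end{example}

\begin{thebibliography}{GLP}

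\bibitem[As]{As} M. Asgharzadeh, \emph{Finite support of tensor products},
arXiv:1902.10509.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, revised edition,
Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem[BR]{BR} D. A. Buchsbaum, D. S. Rim, \emph{A generalized Koszul complex. II. Depth
and multiplicity}, Trans. Amer. Math. Soc. 111 (1964), 197--224.

\bibitem[Ch]{Ch} M. Chardin, \emph{On the behavior of Castelnuovo-Mumford regularity with
respect to some functors}, arXiv preprint, June 2007.

\bibitem[EG]{EG} E. G. Evans, P. Griffith, \emph{Local cohomology modules for normal
domains}, J. London Math. Soc. (2) 19 (1979), 277--284.

\bibitem[FH]{FH} H.-B. Foxby, E. B. Halvorsen, \emph{Grothendieck groups for categories of
complexes}, J. K-Theory 3 (2009), 165--203.

\bibitem[Go]{Go} S. Goto, \emph{Maximal Buchsbaum modules over regular local rings and a
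structure theorem for generalized Cohen-Macaulay modules}, Adv. Stud. Pure Math. 11
(1987), 39--64.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, \emph{On a theorem of
Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie
locale}, Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[Ro]{Ro} P. Roberts, \emph{Le th\'eor\`eme d'intersection}, C. R. Acad. Sci. Paris
S\'er. I Math. 304 (1987), 177--180.

\bibitem[RS]{RS} P. Roberts, V. Srinivas, \emph{Modules of finite length and finite
projective dimension}, Invent. Math. 151 (2003), 1--27.

\bibitem[Sc]{Sc} P. Schenzel, \emph{Applications of dualizing complexes to Buchsbaum
rings}, Adv. Math. 44 (1982), 61--77.

\bibitem[SV]{SV} J. St\"uckrad, W. Vogel, \emph{Buchsbaum rings and applications},
Springer, 1986.

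\bibitem[Va]{Va} W. V. Vasconcelos, \emph{Length complexity of tensor products},
arXiv:0903.0647.

\bibitem[Yo]{Yo} K.-I. Yoshida, \emph{Tensor products of perfect modules and maximal
surjective Buchsbaum modules}, J. Pure Appl. Algebra 123 (1998), 313--326.

\end{thebibliography}

\end{document}
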